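\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathptmx}
\usepackage[colorlinks=true]{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}
\newtheorem{dfn}[lem]{Definition}

\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ord}{Ord}
\DeclareMathOperator{\colim}{colim}
\newcommand{\Sm}{\mathbf{Sm}}
\newcommand{\cc}{\mathcal}
\newcommand{\bb}{\mathbb}
\newcommand{\op}{\mathrm{op}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\eff}{\mathsf{eff}}
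\newcommand{\nis}{\mathsf{nis}}
\newcommand{\pt}{\mathsf{pt}}
\newcommand{\gmp}{\bb G}

\begin{document}

\title{Linearizing framed motives at the characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a separated Noetherian scheme of characteristic $p>0$. We define an additive tensor category whose morphisms
are linear combinations of framed correspondences that depend on a point of a simplex, taken modulo permutations of
coordinates. We prove a Dold--Thom theorem for the motivic sphere: the $p$-local framed motive of a smooth scheme is the
Eilenberg--Mac~Lane spectrum of the Suslin complex of such correspondences. We deduce that Voevodsky's construction
of motives, applied to this category, returns the entire $p$-local stable motivic homotopy category of $S$, torsion included.
No description of this kind exists at any other prime. As an application, the Adams--Novikov $E_2$-term is
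the hypercohomology of an explicit cycle complex over $\bb F_p$.
\end{abstract}

\maketitle

\section{Introduction}

Voevodsky's category of motives is built by homological algebra. One starts with an additive category of correspondences
between smooth schemes, forms complexes, imposes homotopy invariance and Mayer--Vietoris, and inverts the Tate
object~\cite{Voe1}. Morphisms are then computed by complexes of cycles. Framed correspondences~\cite{Voe2} and the framed
motives of Garkusha and Panin~\cite{GP} bring the stable motivic homotopy category $SH$ close to this picture. One
difference remains: a framed motive is a spectrum rather than a chain complex.

Garkusha~\cite{G} measures this difference by an Atiyah--Hirzebruch spectral sequence. It starts from complexes of linear
framed correspondences with coefficients in the classical stable stems. He also divides linear framed correspondences
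by the permutations of coordinates, and proves that the resulting additive category reconstructs $SH(k)_{\bb Q}$ for every
field $k$. His earlier reconstruction from Milnor--Witt correspondences~\cite{G19} is rational as well. In both
theorems the torsion in the motivic stable stems is lost. Can an additive category of correspondences see this torsion?

At a prime different from the characteristic it cannot (Remark~\ref{sharp}). The purpose of this paper is to show
that at the characteristic it sees all of it. In Section~\ref{category} we modify Garkusha's category in one respect: a
correspondence of level $n$ may depend on a point of the algebraic simplex $D_n$ whose vertices are the $n!$ orderings
of its coordinates. This gives a symmetric monoidal additive category $\cc A$ with
   $$\cc A(X,Y)=\colim_n\bb Z_{(p)}F_n(X\times D_n,Y)_{\Sigma_n},$$
where the coinvariants are the ordinary, underived ones. Over any separated Noetherian base $S$ of characteristic $p$
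we prove in Theorem~\ref{doldthom} that
   $$\pi_*\bigl(M_{fr}(Y)(U)\bigr)_{(p)}\cong H_*\bigl(\cc A(U\times\Delta^\bullet,Y)\bigr)$$
for all smooth $Y$ and all smooth affine $U$. Thus at $p$ the spectral sequence is replaced by a single complex of free modules.
Our main result, Theorem~\ref{reconstr}, is the resulting symmetric monoidal equivalence
   $$SH(S)_{(p)}\simeq DM_{\cc A}(S).$$
It applies in particular to all fields of characteristic $p$, perfect or not.

The information retained is considerable. Bachmann and Hopkins~\cite{BH} have shown that the $p$-complete motivic stable
stems of $\bb F_p$ form the $E_2$-term of the Adams--Novikov spectral sequence. By Corollary~\ref{novikov} this
$E_2$-term is therefore computed by a complex of framed cycles, in the way that motivic cohomology is computed by a
complex of algebraic cycles.

The closest earlier work is Bachmann's theorem~\cite{Ba} that mapping spaces in $SH(S)_{(p)}$ admit canonical structures of
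strictly commutative monoids. The idea that such strictness comes from the contractibility of \'etale classifying spaces of
$p$-groups~\cite{MV} is his. His theorem puts additional structure on the mapping spaces. We identify these spaces with
explicit cycle complexes, and show that the whole tensor category comes from an ordinary additive category. We do
not use his theorem in the proof.

The proof borrows its language from global homotopy theory~\cite{GH,Sch}. In passing from a spectrum of correspondences to
$\cc A$ one collapses finite automorphism groups. These permute either the coordinates of a correspondence or equal terms
of a sum. After localization at $p$, the effect of the collapse is governed by the fixed points of $p$-groups
(Section~\ref{computing}). In Section~\ref{fixed} we show that all these fixed point spectra are equivalent to the framed
motive itself. The simplices $D_n$ are there for this purpose: in characteristic $p$, a $p$-group of permutations acts on
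$D_n$ freely and has a contractible quotient.

\subsubsection*{Notation}
The following symbols keep their meaning in all sections.
\vspace{0.08in}

\begin{tabular}{l|l}
$S$ & a separated Noetherian $\bb F_p$-scheme\\
$\Sm_S$, $\pt$ & smooth separated $S$-schemes of finite type, and the object $S$\\
$\Lambda$ & the ring $\bb Z_{(p)}$\\
$\bb S$, $S_T$ & the classical and the motivic sphere spectrum\\
$\gmp$ & the cone of the unit section $\pt\to\bb G_m$\\
$EM$ & the Eilenberg--Mac~Lane spectrum of a group or a complex\\
$BG$ & the groupoid with one object and automorphism group $G$
\end{tabular}
\vspace{0.08in}

A product with an affine space, a simplex or a quotient of a simplex is taken over $\bb F_p$. All $p$-groups are finite.
Colimits of spaces and spectra are homotopy colimits, and groupoids are regarded as spaces.

In Sections~\ref{category}--\ref{computing} the letter $U$ denotes an affine scheme in $\Sm_S$. For a presheaf of spectra
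$\cc E$ put $C_*\cc E(U)=|\cc E(U\times\Delta^\bullet)|$. We call $\cc E\to\cc E'$ an {\it $\bb A^1$-equivalence\/} if
$C_*\cc E(U)\to C_*\cc E'(U)$ is an equivalence for all such $U$. These maps are closed under colimits, extensions and the
two-out-of-three rule. An $\bb A^1$-homotopy $\cc E\to\cc E'(-\times\bb A^1)$ gives a homotopy between the two induced maps
on $C_*$.

\section{Framed correspondences with parameters}\label{category}

In this section we construct the category $\cc A$. We then organize the basis elements of its morphism groups into a
groupoid with finite automorphism groups. This groupoid is the link between spectra and complexes in the rest of the
paper. The characteristic plays no role yet.

\begin{dfn}[Voevodsky~\cite{Voe2}]
Let $I$ be a finite set and $X,Y\in\Sm_S$. A {\it framed correspondence of level $I$\/} from $X$ to $Y$ is a tuple
$c=(Z,V,\phi,g)$. Here the {\it support\/} $Z\subset X\times\bb A^I$ is a closed subset finite over $X$, $V$ is an \'etale
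neighborhood of $Z$, $\phi:V\to\bb A^I$ satisfies $\phi^{-1}(0)=Z$, and $g:V\to Y$ is an $S$-morphism. Tuples with the same
support are identified if they agree on a common \'etale neighborhood. We write $\Fr_I(X,Y)$ for the set of these
correspondences, and $F_I(X,Y)$ for the subset of {\it connected\/} ones, those with nonempty connected support.
\end{dfn}

The connected components of $Z$ define the {\it components\/} of $c$. Call two correspondences {\it disjoint\/} if their
supports are. An element of $\Fr_I(X,Y)$ is then the same thing as a finite set of pairwise disjoint elements of
$F_I(X,Y)$. It determines an element of the free module $\Lambda F_I(X,Y)$, namely the sum of its components.

We use three operations, each of which respects components.
\begin{itemize}
\item {\it Stabilization\/} along $I\subset I'$ replaces $Z$ by $Z\times 0$ and $\phi$ by its product with the identity of
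$\bb A^{I'\setminus I}$.
\item {\it Conjugation\/} by $\alpha\in GL_I(\cc O(X))$ replaces $(Z,\phi,g)$ by $(\alpha Z,\alpha\phi\alpha^{-1},g\alpha^{-1})$.
\item {\it Translation\/} by $v\in\cc O(X)^I$ replaces $(Z,\phi,g)$ by $(\tau Z,\phi\tau^{-1},g\tau^{-1})$, where $\tau(z)=z+v$.
\end{itemize}
Stabilization and relabeling of coordinates make $\Fr_I(X,Y)$ a functor of $I$ with respect to injections. A permutation of
$I$ acts as conjugation by its matrix.

\begin{dfn}\label{main}
Let $\Ord(I)$ be the set of total orders on $I$, and let
   $$D_I=\spec\bb F_p[t_o\mid o\in\Ord(I)]\Big/\Bigl(\sum_o t_o-1\Bigr).$$
An injection $I\to I'$ gives a surjection $\Ord(I')\to\Ord(I)$. It extends to an affine linear map $D_{I'}\to D_I$, which is
a trivial bundle of affine spaces. Combining pullback along this map with the functoriality above, we obtain functors of $I$
   $$P_I(X,Y)=\Fr_I(X\times D_I,Y)\ \supset\ P^\circ_I(X,Y)=F_I(X\times D_I,Y).$$
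The module of {\it permutation free linear framed correspondences with parameters\/} is
   $$\cc A(X,Y)=\colim_I\Lambda F_I(X\times D_I,Y).$$
This is an ordinary colimit of modules over the category of finite sets and injections.
\end{dfn}

Every injection is a standard inclusion followed by a permutation, so this agrees with the formula in the introduction;
compare~\cite[Lemma~4.8]{G}. If $D_I$ is replaced by a point, one gets the $p$-localization of the category
$\widetilde{\bb Z}F$ of~\cite[Theorem~4.7]{G}.

\begin{prop}
The modules $\cc A(X,Y)$ are the morphisms of a symmetric monoidal additive category $\cc A$ with the same objects as
$\Sm_S$. Correspondences of level $\emptyset$ define a symmetric monoidal functor $\gamma:\Sm_S\to\cc A$ that preserves
finite coproducts.
\end{prop}

\begin{proof}
The composite of $(Z,V,\phi,g)\in\Fr_I(X,Y)$ and $(Z',V',\phi',g')\in\Fr_{I'}(Y,Y')$ is
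   $$(Z\times_YZ',V\times_YV',(\phi,\phi'),g')\in\Fr_{I\sqcup I'}(X,Y').$$
The external product is defined by taking the product over $S$ of all the data. Both operations are associative and
unital, are natural for injections in $I$ and $I'$, and distribute over disjoint unions.

An element of $P_I(X,Y)$ is a correspondence from $X\times D_I$ to $Y\times D_I$ over the base $S\times D_I$. Given elements
of levels $I$ and $I'$, pull both back to the base $S\times D_{I\sqcup I'}$ and compose or multiply them there. The same
properties hold, so we get bilinear, associative and unital operations on the colimits. The interchange law and the
naturality of the symmetry hold up to a bijection of index sets. Hence they hold in the colimit.

Finally, a connected support lies over one component of $X$ and maps to one component of $Y$. Therefore disjoint unions are
biproducts.
\end{proof}

Until Theorem~\ref{doldthom} we fix $Y\in\Sm_S$ and drop it from the notation. The letters $I$ and $J$ denote finite and countably
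infinite sets respectively. Put $P_J(U)=\colim_{I\subset J}P_I(U)$, and define $P_J^\circ(U)$ likewise. These sets are functorial
for injections $J\to J'$, and components and disjointness make sense in them.

We say that $c\in P_J(U)$ {\it depends only on\/} a finite subset $A\subset J$ if $uc=vc$ for all injections $u,v:J\to J'$ that
agree on $A$. The first part of the next lemma is the usual support property of tame actions of the injection monoid~\cite{SS}.

\begin{lem}\label{indices}
Let $c\in P_J(U)$.

$(1)$ There is a least finite set $e(c)\subset J$ on which $c$ depends, and $e(uc)=u(e(c))$ for every injection $u$.

$(2)$ If $f:U'\to U$ is a morphism and $d$ is a component of $f^*c$, then $e(d)\subset e(c)$.
\end{lem}

\begin{proof}
(1) An element that comes from level $I$ depends only on $I$. Suppose that $c$ depends only on $A$ and also only on $B$, and
that $u,v$ agree on $A\cap B$. Choose $u'$ that agrees with $u$ on $A$ and maps $B\setminus A$ outside $u(A)\cup v(A)$.
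Then choose $u''$ that agrees with $u'$ on $B$ and with $v$ on $A$. We get $uc=u'c=u''c=vc$. So $c$ depends only on $A\cap B$,
and $e(c)$ exists. The formula for $e(uc)$ is clear for bijections, and every injection agrees with a bijection on $e(c)$.

(2) The permutations of $J$ that fix $e(c)$ pointwise permute the components $d$ of $f^*c$. They therefore preserve the
finite set $\bigcup_de(d)$, which must then lie in $e(c)$.
\end{proof}

\begin{dfn}
Let $\cc X(U)$ be the category whose objects are pairs $(J,c)$ with $c\in P_J^\circ(U)$. A morphism $(J,c)\to(J',c')$ is an
injection $u$ with $uc=c'$. Two such injections are identified if they agree on $e(c)$.
\end{dfn}

Every morphism is represented by a bijection, so $\cc X(U)$ is a groupoid. The automorphism group of $(J,c)$ is a group of
permutations of $e(c)$, hence is finite. Moreover
   \begin{equation}\label{basis}
    \cc A(U,Y)=\Lambda[\pi_0\cc X(U)].
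   \end{equation}

For a set or groupoid $\cc Y$, let $\mathsf F\cc Y$ be the groupoid of finite families of objects of $\cc Y$. It is symmetric
monoidal under disjoint union. We write $\bb S[\cc Y]=(\mathsf F\cc Y)^{\gp}$ for its group completion, viewed as a connective
spectrum. By the Barratt--Priddy--Quillen theorem~\cite{Seg}, $\bb S[\cc Y]\simeq\Sigma^\infty_+\cc Y$ naturally in $\cc Y$.

A pullback of a connected correspondence need not be connected, so $F_I(-,Y)$ is not a presheaf. However,
$\mathsf FF_I(-,Y)$ is a presheaf of symmetric monoidal groupoids, in the sense of pseudofunctors: pull back each member of a
family and replace it by its components. We call this rule {\it splitting}. By Lemma~\ref{indices}(2), splitting is also well defined
on morphisms of $\mathsf F\cc X$. We thus have presheaves of spectra
   $$\mathbf F_I=\bb S[F_I(-,Y)],\qquad\mathbf F_J=\colim_{I\subset J}\mathbf F_I,\qquad\bb S[\cc X].$$

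Let $\Fr=\colim_{I\subset\bb N}\Fr_I$. For a finite pointed set $L$ put $Y\otimes L=\bigsqcup_{L\setminus*}Y$. Let
$\Fr(-,Y\otimes\bb S)$ be the spectrum of the $\Gamma$-space $L\mapsto\Fr(-,Y\otimes L)$. The {\it framed motive\/} of~\cite{GP} is
$M_{fr}(Y)=C_*\Fr(-,Y\otimes\bb S)$.

\begin{lem}\label{gamma}
Sending a correspondence to the family of its components defines a sectionwise equivalence
$\Fr(-,Y\otimes\bb S)\to\mathbf F_{\bb N}$.
\end{lem}

\begin{proof}
Let $F\subset\Fr(U,Y)$ be the set of connected correspondences. An element of $\Fr(U,Y\otimes L)$ is a correspondence to $Y$ whose
components are labeled by $L\setminus*$. So there are maps of $\Gamma$-spaces
   $$F_+\wedge L\longrightarrow\Fr(U,Y\otimes L)\longrightarrow\mathsf F(F\times(L\setminus*)),$$
and the second is natural in $U$. The first induces an equivalence of spectra by~\cite[Theorem~2.7]{G}. The proof given there uses
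only the decomposition into components, so it is valid over $S$. The composite induces the Barratt--Priddy--Quillen equivalence.
\end{proof}

\section{Fixed points of \texorpdfstring{$p$}{p}-groups}\label{fixed}

In the previous section we attached a groupoid $\cc X$ to the category $\cc A$. We now study families of objects of $\cc X$ on
which a $p$-group acts. For a groupoid $B$ define the presheaf of spectra
   $$\mathbf S(B)=\Fun(B,\mathsf F\cc X)^{\gp}.$$
The goal of the section is to prove that $\mathbf S(BH)$ computes the framed motive for every $p$-group $H$. We first treat
invariant correspondences by Galois descent. Then we compare them with equivariant families, one orbit type at a time.

\subsection{Invariant correspondences}

Call an $\bb F_p$-scheme $Q$ {\it contractible\/} if there is a morphism $Q\times\bb A^1\to Q$ that is the identity at $1$ and
factors through an $\bb F_p$-point at $0$. In that case $\cc E\to\cc E(-\times Q)$ is an $\bb A^1$-equivalence for every presheaf
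of spectra $\cc E$. The following lemma is an explicit form of the contractibility of $B_{et}H$, proved by Morel and
Voevodsky~\cite[Section~4.3]{MV}.

\begin{lem}\label{contract}
Let a $p$-group $H$ act faithfully on $I$. Then $H$ acts freely on $D_I$, and $Q=D_I/H$ is smooth, affine and contractible.
\end{lem}

\begin{proof}
The action on $\Ord(I)$ is free. If $h\neq1$ fixed a geometric point $(t_o)$, then $t_o$ would be constant on the orbits of $h$.
Their sizes are divisible by $p$, which contradicts $\sum t_o=1$. So $D_I\to Q$ is an $H$-torsor, and $Q$ is smooth and affine.

We claim that for any $p$-group $H'$, every $H'$-torsor on $Q$ is the fiber at $1$ of a torsor on $Q\times\bb A^1$ whose fiber at $0$
is trivial. Argue by induction on $|H'|$, and choose a central subgroup $C\cong\bb Z/p$. For an affine $\bb F_p$-scheme $X$,
Artin--Schreier theory gives
   $$H^1_{et}(X,C)=\cc O(X)/\{a^p-a\},\qquad H^2_{et}(X,C)=0.$$
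Deform the induced $H'/C$-torsor by induction. The vanishing of $H^2$ lets us lift this deformation to an $H'$-torsor. Its fibers
at $0$ and $1$ become the required torsors after twisting by the classes of some $a_0,a_1\in\cc O(Q)$. Twisting by
$(1-t)a_0+ta_1$ proves the claim.

Let $T\to Q\times\bb A^1$ be such a deformation of $D_I\to Q$. Equivariant maps $T\to D_I$ are the sections of
$(T\times D_I)/H$. This is a torsor under a vector bundle on the affine scheme $Q\times\bb A^1$. Hence any section over the
closed subscheme $Q\times\{0,1\}$ extends. At $1$ take the identity of $D_I$. At $0$ take the map $Q\times H\to D_I$,
$(q,h)\mapsto hv$, where $v$ is a vertex. The extension induces the required map $Q\times\bb A^1\to Q$ on quotients.
\end{proof}

Suppose $H$ acts on $I$. Then it acts on $P_I(U)$, through $D_I$ and through the coordinates at once. An {\it $H$-atom\/} is an
$H$-orbit in $P^\circ_I(U)$ whose distinct members are pairwise disjoint. Every $H$-invariant correspondence is uniquely a
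disjoint union of $H$-atoms. Splitting into atoms defines a presheaf
   $$\mathbf T(H,I)(U)=\bb S[\{H\textrm{-atoms in }P^\circ_I(U)\}].$$
An {\it $H$-universe\/} is a countable $H$-set that contains infinitely many copies of every transitive $H$-set. It is also a
universe for each subgroup of $H$. For an $H$-universe $J$ we define $\mathbf T(H,J)$ by the same formula. It is the colimit of the
$\mathbf T(H,I)$ over the finite invariant subsets $I\subset J$.

\begin{prop}\label{descent}
Let $H$ be a $p$-group and let $J,J'$ be $H$-universes. The following maps are $\bb A^1$-equivalences:

$(1)$ the map $\mathbf F_J\to\mathbf T(1,J)$ given by pullback to the simplices;

$(2)$ the map $\mathbf T(H,J)\to\mathbf T(1,J)$ that replaces an atom by its members;

$(3)$ the map $\mathbf T(H,J)\to\mathbf T(H,J')$ induced by any equivariant injection.
\end{prop}

\begin{proof}
(1) We have $\mathbf T(1,I)=\mathbf F_I(-\times D_I)$, and $D_I$ is an affine space.

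(2) It suffices to treat $\mathbf T(H,I)\to\mathbf T(1,I)$ for a finite faithful $H$-set $I$. Put $Q=D_I/H$. The representation
$\bb F_p^I$ of the $p$-group $H$ has a filtration with trivial quotients. So the vector bundle $(D_I\times\bb A^I)/H$ is an
iterated extension of trivial line bundles on the affine scheme $Q$, and is therefore trivial. This means that there is
   $$\alpha\in GL_I(\cc O(D_I))\quad\textrm{with}\quad\alpha(hx)=h\,\alpha(x)\quad(h\in H,\ x\in D_I).$$
Write an element of $P_I(U)$ as a family $(c_x)_{x\in D_I}$, and denote conjugation by a dot. The action of $H$ is
$(hc)_x=h\cdot c_{h^{-1}x}$. If $c_x=\alpha(x)\cdot b_x$, then $(hc)_x=\alpha(x)\cdot b_{h^{-1}x}$. Thus $c$ is invariant if and only if
$b$ is invariant under the action of $H$ on $D_I$ alone.

Such a $b$ descends uniquely to $\Fr_I(U\times Q,Y)$. Indeed, its support $Z$ is the preimage of a closed subset
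$Z_0\subset U\times Q\times\bb A^I$ finite over $U\times Q$. Since the ambient schemes are affine, the remaining data $(\phi,g)$ amount
to a morphism out of the henselization along $Z$. Henselization commutes with finite base change. So the henselization along $Z$ is an
$H$-torsor over the henselization along $Z_0$, and invariant morphisms descend.

Under this bijection, atoms correspond to connected correspondences on $U\times Q$. Our map is therefore isomorphic to the pullback
   $$\mathbf F_I(-\times Q)\longrightarrow\mathbf F_I(-\times D_I).$$
It is an $\bb A^1$-equivalence because both $Q$ and $D_I$ are contractible.

(3) By (1) and (2) it is enough to show that an injection $u:\bb N\to\bb N$ acts as the identity on $\pi_*C_*\mathbf F_{\bb N}(U)$.
On any finite $I$, the map $u$ agrees with an even permutation of a larger finite set. The matrix of this permutation is a product of
elementary matrices. Hence conjugation by it is $\bb A^1$-homotopic to the identity.
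\end{proof}

\subsection{Equivariant families}

An object of $\Fun(BH,\mathsf F\cc X(U))$ is a finite $H$-set $O$ together with a functor from its action groupoid $O/\!/H$ to
$\cc X(U)$. An $H$-atom $O\subset P^\circ_J(U)$ gives such an object: send $c\in O$ to $(J,c)$, and let $h$ act by $h:J\to J$. This
is compatible with splitting, and defines a map
   $$\theta_H:\mathbf T(H,J)\longrightarrow\mathbf S(BH).$$
We analyze $\theta_H$ by the isotropy filtration familiar from equivariant stable homotopy theory. For a subgroup $K\subset H$ put
   \begin{align*}
    \Phi(K,J)&=\bb S[(P^\circ_J)^K],\\
    \Phi_H(K,J)&=\bb S[\{c\in(P^\circ_J)^K\mid c\textrm{ is disjoint from }hc\textrm{ for all }h\in H\setminus K\}],\\
    \Psi(K)&=\bb S[\Fun(BK,\cc X)].
   \end{align*}
These are presheaves under the following rule: pull back, split, and keep only the components fixed by $K$. The rule is functorial.
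Indeed, a component that is not fixed is disjoint from one of its translates, so no component of a further pullback of it is fixed.
There are evident maps of presheaves
   \begin{equation}\label{layers}
    \Phi_H(K,J)\longrightarrow\Phi(K,J)\longrightarrow\Psi(K).
   \end{equation}

\begin{lem}\label{filtration}
The presheaves $\mathbf T(H,J)$ and $\mathbf S(BH)$ have finite filtrations whose layers are indexed by the conjugacy classes of
subgroups $K\subset H$. The layers are the homotopy orbits
   $$\Phi_H(K,J)_{hW}\quad\textrm{and}\quad\Psi(K)_{hW},\qquad W=N_H(K)/K.$$
The first filtration is natural in $J$. The map $\theta_H$ is filtered, and on layers it is induced by the composite~\eqref{layers}.
\end{lem}

\begin{proof}
The symmetric monoidal groupoid $\Fun(BH,\mathsf F\cc X(U))$ is free on the objects with $O$ transitive. Those with $O\cong H/K$
form the groupoid $\Fun((H/K)/\!/H,\cc X(U))_{hW}$. Here $W=\Aut_H(H/K)$, and $(H/K)/\!/H\simeq BK$. Similarly, the atoms of type $H/K$ are
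the orbits of the free action of $W$ on the set of $H$-maps $H/K\to P^\circ_J(U)$ with pairwise disjoint values. This is the set that defines
$\Phi_H(K,J)$.

List the conjugacy classes of subgroups by increasing order. Let the $m$-th stage of either filtration be generated by the orbits of
the first $m$ types. Splitting replaces an $H$-set $O$ by an $H$-set over $O$. It can only decrease stabilizers, so each stage is a
subpresheaf. Passing to the cofiber of two consecutive stages discards the orbits with smaller stabilizers. An orbit over $H/K$ survives
exactly when it comes from a $K$-fixed component. This is the rule that defines $\Phi_H(K,J)$ and $\Psi(K)$.
\end{proof}

We now show that both maps in~\eqref{layers} are $\bb A^1$-equivalences. For the first we separate supports in new coordinates. The same
device underlies the additivity theorem of~\cite{GP}. Here the separation must be equivariant, and the parameters make this possible.

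\begin{lem}\label{moving}
Let $K\subset H$ be $p$-groups and let $J$ be an $H$-universe. Then $\Phi_H(K,J)\to\Phi(K,J)$ is an $\bb A^1$-equivalence.
\end{lem}

\begin{proof}
Both sides are the colimits of their analogues for finite faithful $H$-subsets $I\subset J$. Given $I$, choose a $K$-invariant map
$f:D_I\to\bb A^N$ that induces a closed embedding of $D_I/K$. Let $I'\subset J$ be obtained by adding $N$ fixed points of $H$ to $I$.
For $c\in P^\circ_I(U)^K$ let
   $$c_t\in P^\circ_{I'}(U\times\bb A^1)^K$$
be the image of $c$ in level $I'$, translated by the vector $(0,tf)$. This translation commutes with $K$ and with splitting. So we get a map of
presheaves $\Phi(K,I)\to\Phi(K,I')(-\times\bb A^1)$. At $t=0$ it is the transition map of the colimit.

Over a point $x\in D_I$, the last $N$ coordinates equal $f(x)$ on the support of $c_1$. They equal $f(h^{-1}x)$ on the support of $hc_1$. If these
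values agree, then $h^{-1}x\in Kx$. As $H$ acts freely on $D_I$, this forces $h\in K$. Hence $c\mapsto c_1$ is a map
   $$r:\Phi(K,I)\longrightarrow\Phi_H(K,I').$$
If $c$ is disjoint from $hc$, then $c_t$ is disjoint from $hc_t$, as one sees by projecting to the old coordinates. Thus the homotopy
restricts to $\Phi_H$. So both composites of $r$ with the inclusions $\Phi_H\subset\Phi$ are $\bb A^1$-homotopic to transition maps. The lemma
follows on applying $\pi_*C_*$ and passing to the colimit.
\end{proof}

\begin{lem}\label{universes}
Let $K$ be a $p$-group and let $J$ be a $K$-universe. Then $\Phi(K,J)\to\Psi(K)$ is an $\bb A^1$-equivalence.
\end{lem}

\begin{proof}
Let $\cc U$ be the category of $K$-universes and equivariant injections. We first show, by induction on $|K|$, that $\Phi(K,-)$ takes
every morphism $u$ of $\cc U$ to an $\bb A^1$-equivalence. Apply Lemma~\ref{filtration} with $H=K$. The top layer of $\mathbf T(K,J)$ is
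$\Phi(K,J)$. The other layers are homotopy orbits of $\Phi_K(K',J)$ for proper subgroups $K'$. On these, $u$ is an $\bb A^1$-equivalence by
Lemma~\ref{moving} and induction. On $\mathbf T(K,J)$ it is one by Proposition~\ref{descent}(3). Hence it is one on the top layer.

Next, for a finite $K$-set $A$ let $\cc U_A$ be the category of $K$-universes equipped with an equivariant injection from $A$. Fix a universe
$J_1$. The natural injections
   $$J\longrightarrow J\sqcup J_1\longleftarrow A\sqcup J_1$$
show that $\cc U_A$ is contractible. In particular, so is $\cc U=\cc U_\emptyset$. It now suffices to prove that the map of presheaves
   $$\colim_{J\in\cc U}\Phi(K,J)\longrightarrow\Psi(K),$$
defined by the isomorphisms $u:(J,c)\to(J',uc)$ of $\cc X$, is a sectionwise equivalence.

Fix $U$. The map is obtained by applying $\Sigma^\infty_+$ to a functor $\pi:\cc P\to\Fun(BK,\cc X(U))$. Here $\cc P$ is the category of pairs
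$(J,c)$ with $J\in\cc U$ and $c\in P^\circ_J(U)^K$. An object of the target is a pair $(J_0,c_0)$ with a homomorphism
$K\to\Aut(J_0,c_0)$. This makes $A=e(c_0)$ a $K$-set.

An isomorphism from this object to $\pi(J,c)$ is determined by the induced equivariant injection $A\to J$. Conversely, take any
equivariant injection $A\to J$ and extend it to an injection $u:J_0\to J$. Then $c=uc_0$ does not depend on the extension, and it is fixed by $K$.
So the comma category of $\pi$ under our object is $\cc U_A$, which is contractible. By Quillen's Theorem~A, $\pi$ is a weak equivalence.
\end{proof}

The preceding lemmas combine to give the main result of the section.

\begin{thm}\label{constant}
The map $\Fr(-,Y\otimes\bb S)\to\mathbf S(*)=\bb S[\cc X]$ is an $\bb A^1$-equivalence. For all $p$-groups $H,H'$, every functor
$BH'\to BH$ induces an $\bb A^1$-equivalence $\mathbf S(BH)\to\mathbf S(BH')$.
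\end{thm}

\begin{proof}
By Lemmas~\ref{filtration}, \ref{moving} and~\ref{universes}, $\theta_H$ is an $\bb A^1$-equivalence for every $H$. The first map of the theorem is the composite
   $$\Fr(-,Y\otimes\bb S)\longrightarrow\mathbf F_{\bb N}\longrightarrow\mathbf T(1,\bb N)\xrightarrow{\ \theta_1\ }\mathbf S(*).$$
So the first assertion follows from Lemma~\ref{gamma} and Proposition~\ref{descent}(1).

The maps $\theta_H$ and $\theta_1$ carry the map of Proposition~\ref{descent}(2) to the restriction $\mathbf S(BH)\to\mathbf S(*)$. This restriction is
therefore an $\bb A^1$-equivalence. Every functor $BH'\to BH$ preserves the unique object, and the second assertion follows by two-out-of-three.
\end{proof}

\section{Computing \texorpdfstring{$p$}{p}-local framed motives}\label{computing}

It remains to pass from the groupoid $\mathsf F\cc X$ to its monoid of isomorphism classes. This is the only step that requires localization
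at $p$. We use a $p$-local form of the description of the coarse space of an orbispace as a colimit of fixed point spaces; see~\cite{GH} for
the setting and~\cite{Ba} for the relation with strict commutativity.

Let $\cc O$ be the $(2,1)$-category of the groupoids $BH$, where $H$ ranges over all $p$-groups.

\begin{lem}\label{coarse}
Let $\cc C$ be a symmetric monoidal groupoid with finite automorphism groups. The maps $\Fun(B,\cc C)\to\pi_0\cc C$ induce a $p$-local
equivalence of spectra
   $$\colim_{B\in\cc O^{\op}}\Fun(B,\cc C)^{\gp}\longrightarrow EM\bigl((\pi_0\cc C)^{\gp}\bigr).$$
\end{lem}

\begin{proof}
The category $\cc O$ has finite products, so $\cc O^{\op}$ is sifted. Colimits of $E_\infty$-monoids over it are thus computed on underlying
spaces. Group completion preserves colimits. A $\Lambda$-homology equivalence of $E_\infty$-monoids induces $\Lambda$-homology equivalences on all
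iterated bar constructions. Hence it induces a $p$-local equivalence of the associated connective spectra. So it suffices to show that
   $$\colim_B\Fun(B,\cc C)\longrightarrow\pi_0\cc C$$
is a $\Lambda$-homology equivalence. Each $B$ is connected, so we may treat one component of $\cc C$ at a time. We must prove that
$\colim_B\Fun(B,BG)$ is $\Lambda$-acyclic for every finite group $G$.

This colimit is the classifying space of the slice category $\cc O_{/BG}$. Taking the image of a homomorphism is left adjoint to the inclusion
of the faithful functors $B\to BG$. These form a category equivalent to the category $\cc O_p(G)$ of orbits $G/Q$, where $Q$ is a $p$-subgroup.

The acyclicity of $\cc O_p(G)$ is well known, and we recall the proof. Let $E$ be the nerve of the category of pairs $(O,x)$ with $O\in\cc O_p(G)$ and
$x\in O$. The group $G$ acts on $E$ by moving $x$, and $E/G$ is the nerve of $\cc O_p(G)$. For a $p$-subgroup $Q$, the space $E^Q$ is the nerve of a category
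with initial object $(G/Q,Q)$. Hence $E$ is equivariantly contractible for a Sylow $p$-subgroup $G_p$, and $E/G_p$ is contractible. On simplicial chains,
the transfer from $G$-coinvariants to $G_p$-coinvariants followed by the projection is multiplication by $[G:G_p]$. This number is a unit of
$\Lambda$. So $E/G$ is $\Lambda$-acyclic.
\end{proof}

Regard a framed correspondence as constant in the parameters. This gives a map of $\Gamma$-spaces
$\Fr(-,Y\otimes L)\to\cc A(-,Y\otimes L)$, and hence a map
   $$\lambda:M_{fr}(Y)\longrightarrow EM(C_*\cc A(-,Y)),$$
natural in $Y$.

\begin{thm}[Dold--Thom theorem for framed motives]\label{doldthom}
Let $S$ be a separated Noetherian $\bb F_p$-scheme. For every $Y\in\Sm_S$ and every affine $U\in\Sm_S$, the map $\lambda$ induces an equivalence
   $$M_{fr}(Y)(U)_{(p)}\xrightarrow{\ \sim\ }EM\bigl(\cc A(U\times\Delta^\bullet,Y)\bigr).$$
\end{thm}

\begin{proof}
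Consider the maps of presheaves
   $$\Fr(-,Y\otimes\bb S)\longrightarrow\mathbf S(*)\longrightarrow\colim_{B\in\cc O^{\op}}\mathbf S(B)\longrightarrow EM(\bb Z[\pi_0\cc X]).$$
The first is an $\bb A^1$-equivalence by Theorem~\ref{constant}. By the same theorem, the diagram $B\mapsto\mathbf S(B)$ consists of
$\bb A^1$-equivalences. Since $\cc O$ has a terminal object, it is contractible. So the second map is an $\bb A^1$-equivalence too.

The groupoid $\mathsf F\cc X(U)$ has finite automorphism groups, and its $\pi_0$ is the free commutative monoid on $\pi_0\cc X(U)$. Thus the third map
is a sectionwise $p$-local equivalence by Lemma~\ref{coarse}. The composite sends a correspondence to the sum of its components. By~\eqref{basis}, applying
$C_*$ and localizing at $p$ turns it into the map of the theorem.
\end{proof}

We apply $M_{fr}$ and $\cc A$ termwise to $Y_+\wedge\gmp^{\wedge n}$. Over a perfect field, the theorem of Garkusha and Panin says that
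   \begin{equation}\label{bispectrum}
    M_{fr}^{\gmp}(Y)=\bigl(M_{fr}(Y),M_{fr}(Y_+\wedge\gmp),M_{fr}(Y_+\wedge\gmp^{\wedge2}),\ldots\bigr)
   \end{equation}
becomes a motivically fibrant replacement of the suspension bispectrum of $Y_+$ after levelwise Nisnevich localization. See~\cite[Theorem~11.1]{GP},
and~\cite[Section~3.5]{EHKSY} for arbitrary perfect fields. Theorem~\ref{doldthom} therefore has the following consequence.

\begin{cor}\label{hyper}
Let $k$ be a perfect field of characteristic $p$ and let $X,Y\in\Sm_k$. For $a\in\bb Z$ and $b\geq0$ there is a natural isomorphism
   $$SH(k)\bigl(\Sigma_T^\infty X_+,\Sigma^{a,b}\Sigma_T^\infty Y_+\bigr)_{(p)}\cong
       H^{a-b}_{\nis}\bigl(X,C_*\cc A(-,Y_+\wedge\gmp^{\wedge b})_{\nis}\bigr).$$
\end{cor}

\section{Reconstructing \texorpdfstring{$p$}{p}-local stable motivic homotopy theory}\label{local}

In this last section we upgrade the computation of framed motives to an equivalence of categories. The base $S$ is again an arbitrary separated
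Noetherian $\bb F_p$-scheme, and we work with stable $\infty$-categories.

Let $D(\cc A)$ be the derived category of additive presheaves of $\Lambda$-modules on $\cc A$. Write $[Y]=\cc A(-,Y)$. The tensor product satisfies
$[X]\otimes[Y]=[X\times_SY]$. Define $DM_{\cc A}^{\eff}(S)$ as the quotient of $D(\cc A)$ by the localizing subcategory generated by the complexes
   \begin{equation}\label{relations}
    [X\times\bb A^1]\to[X],\qquad[X_1\times_XX_2]\to[X_1]\oplus[X_2]\to[X].
   \end{equation}
Here $X$ ranges over $\Sm_S$, and $X_1\hookrightarrow X\leftarrow X_2$ over the elementary Nisnevich squares. This subcategory is a tensor ideal. Let
$DM_{\cc A}(S)$ be obtained from $DM^{\eff}_{\cc A}(S)$ by inverting $\gmp$.

The functor $\gamma:\Sm_S\to\cc A$ induces a symmetric monoidal left adjoint
   $$\gamma^*:SH(S)_{(p)}\longrightarrow DM_{\cc A}(S).$$
Its right adjoint $\gamma_*$ forgets transfers. We use the same names for the corresponding functors before stabilization and before localization.

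We need the following known facts about framed motives over a general base.

\begin{prop}\label{known}
$(1)$ The functor $M_{fr}:\Sm_S\to SH_{S^1}(S)$ inverts the projections $X\times\bb A^1\to X$ and takes Nisnevich squares to pushouts.

$(2)$ The canonical map from the suspension bispectrum of $Y_+$ to the bispectrum~\eqref{bispectrum} is a stable motivic equivalence.
\end{prop}

\begin{proof}
Let $h^{fr}(Y)$ be the presheaf of tangentially framed correspondences to $Y$. By~\cite[Corollary~2.3.27]{EHKSY}, the forgetful map
$\Fr(-,Y)\to h^{fr}(Y)$ is a motivic equivalence for all $Y\in\Sm_S$. It does not change the map from the support to $Y$. So it is natural in $Y$ and
compatible with the bonding maps. Applying it to the schemes $Y\otimes L$ identifies $M_{fr}(Y)$ in $SH_{S^1}(S)$ with $h^{fr}(Y)^{\gp}$.

The functor that forgets tangentially framed transfers preserves motivic equivalences~\cite[Proposition~3.2.14]{EHKSY}. This gives (1). It also implies
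that the stable forgetful functor can be computed levelwise. The map in (2) is therefore the unit of the adjunction between $SH(S)$ and framed
motivic spectra; see also~\cite[Section~2.5]{BE}. This adjunction is an equivalence over every scheme by Hoyois's reconstruction theorem~\cite[Theorem~18]{Ho}.
\end{proof}

\begin{thm}[Reconstruction]\label{reconstr}
Let $S$ be a separated Noetherian $\bb F_p$-scheme. Then
   $$\gamma^*:SH(S)_{(p)}\xrightarrow{\ \sim\ }DM_{\cc A}(S)$$
is a symmetric monoidal equivalence. In particular, the category of compact objects of $SH(S)_{(p)}$ is obtained from $K^b(\cc A)$ by killing the
complexes~\eqref{relations}, splitting idempotents and inverting $\gmp$. If $S$ is the spectrum of a perfect field $k$, then also
$SH^{\eff}(k)_{(p)}\simeq DM_{\cc A}^{\eff}(k)$.
\end{thm}

\begin{proof}
The forgetful functor $\gamma_*$ from $D(\cc A)$ to presheaves of spectra preserves limits and colimits, and is conservative. An object is local
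for~\eqref{relations} if and only if its image under $\gamma_*$ is motivically local.

A map of presheaves that is an equivalence on affine schemes is a Nisnevich local equivalence. So Theorem~\ref{doldthom} gives natural motivic equivalences
   \begin{equation}\label{compare}
    M_{fr}(Y)_{(p)}\xrightarrow{\ \lambda\ }C_*\gamma_*[Y]\longleftarrow\gamma_*[Y].
   \end{equation}
By Proposition~\ref{known}(1), $\gamma_*$ takes the complexes~\eqref{relations} to motivically trivial objects. Hence $\gamma_*$ commutes with motivic
localization.

The cyclic permutation of $\gmp^{\wedge3}$ is the identity in $SH_{S^1}(S)$, and so also in $DM^{\eff}_{\cc A}(S)$. On both sides, therefore, inverting $\gmp$
means passing to $\Omega_{\gmp}$-spectra. The $\Omega_{\gmp}$-spectrum associated with a levelwise local prespectrum $(E_n)$ has terms
$\colim_m\Omega_{\gmp}^mE_{n+m}$. The functor $\gamma_*$ commutes with $\Omega_{\gmp}$ and with colimits. It follows that $\gamma_*\gamma^*\Sigma^\infty_TY_+$
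is represented by the prespectrum with terms $\gamma_*[Y_+\wedge\gmp^{\wedge n}]$.

The bonding maps of this prespectrum are induced by the pairings
   $$\cc A(X,Y)\times\Hom_S(X,Y')\longrightarrow\cc A(X,Y\times_SY'),$$
which replace $g$ by $(g,f)$ for $f:X\to Y'$. The bonding maps of~\eqref{bispectrum} are given by the same formula. Thus~\eqref{compare} identifies our
prespectrum with $M_{fr}^{\gmp}(Y)_{(p)}$. The identification is compatible with the maps from the suspension bispectrum, since both are given by correspondences
of level $\emptyset$. By Proposition~\ref{known}(2), the unit
   $$\Sigma^\infty_TY_+\longrightarrow\gamma_*\gamma^*\Sigma^\infty_TY_+$$
is an equivalence in $SH(S)_{(p)}$.

Both $\gamma^*$ and $\gamma_*$ commute with colimits, shifts and twists by powers of $\gmp$. So the unit is an equivalence on all of $SH(S)_{(p)}$. As $\gamma_*$
is conservative, $\gamma^*$ is an equivalence.

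The compact objects of $D(\cc A)$ form the idempotent completion of $K^b(\cc A)$, and the complexes~\eqref{relations} are compact. The description of the
compact objects now follows from the Neeman--Thomason localization theorem and the construction of $\Omega_{\gmp}$-spectra.

Finally, let $k$ be perfect. Then the levelwise localization of~\eqref{bispectrum} is already an $\Omega_{\gmp}$-spectrum. Hence the unit
$[Y]\to\Omega^\infty_{\gmp}\Sigma^\infty_{\gmp}[Y]$ is an equivalence in $DM_{\cc A}^{\eff}(k)$, as one checks after applying $\gamma_*$. Both functors here
preserve colimits. So $DM_{\cc A}^{\eff}(k)$ embeds fully in $DM_{\cc A}(k)$ as the localizing subcategory generated by smooth schemes. This subcategory
corresponds to $SH^{\eff}(k)_{(p)}$.
\end{proof}

The next corollary shows how much torsion the category $\cc A$ already sees over the prime field.

\begin{cor}\label{novikov}
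Let $S=\spec\bb F_p$. For $w\geq1$ and $s\geq0$ there are isomorphisms
   \begin{align*}
    \Ext^{s,2w}_{BP_*BP}(BP_*,BP_*)&\cong\Hom_{DM^{\eff}_{\cc A}(\bb F_p)}\bigl(\gmp^{\wedge w}[w-s],[\pt]\bigr)\\
       &\cong H_{\nis}^{s-w}\bigl(\gmp^{\wedge w},C_*\cc A(-,\pt)_{\nis}\bigr).
   \end{align*}
\end{cor}

\begin{proof}
By Theorem~\ref{reconstr} and Corollary~\ref{hyper}, the two groups on the right equal $\pi_{2w-s}E$. Here $E$ is the $p$-localization of the
spectrum of maps from $\Sigma^{0,w}S_T$ to $S_T$ over $\bb F_p$.

Bachmann and Hopkins~\cite[Section~1.2]{BH} prove that over a field $k$ of characteristic $p$
   $$\pi_{*,*}\bigl((S_T)^\wedge_p\bigr)\cong\Ext_{BP_*BP}(BP_*,BP_*)\otimes_{\bb Z[\eta]}K^{MW}_*(k)^\wedge_p.$$
For $k=\bb F_p$ the last factor is $\bb Z_p[\eta]/(2\eta)$, and $2\eta=0$ in the first factor. So $\pi_{2w-s}(E^\wedge_p)$ is the group on the left, which is finite for $w\geq1$.

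Over $\bb F_p$ the rational sphere spectrum represents rational motivic cohomology~\cite[Section~16.2]{CD}. This vanishes in negative weights. Thus both $E$
and $E_p^\wedge$ have torsion homotopy groups. The fiber of $E\to E^\wedge_p$ is rational, so it is zero.
\end{proof}

\begin{rem}\label{sharp}
The coefficients in Theorem~\ref{reconstr} cannot be improved by choosing another additive category. Let $k$ be a field and let $\ell$ be a prime
invertible in $k$. In any category of complexes, and in its localizations and stabilizations, mapping spectra are $EM(\bb Z)$-modules. Every map from
$\bb S$ to such a module vanishes on positive homotopy groups. On the other hand, \'etale realization over $\bar k$~\cite{Ba2} shows that the completion
$\bb S\to\bb S^\wedge_\ell$ factors through the endomorphism spectrum of $S_T$ in $SH(k)_{(\ell)}$. The completion map is nonzero on $\pi_{2\ell-3}$. Hence
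$SH(k)_{(\ell)}$ has no such description. Together with Theorem~\ref{reconstr}, this shows that for a prime $q$ the stable $\infty$-category $SH(k)_{(q)}$ is
the category of motives of an additive category of correspondences if and only if $q$ is the characteristic of $k$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Ba} T. Bachmann, Motivic stable homotopy theory is strictly commutative at the characteristic, Adv. Math. 410 (2022); arXiv:2111.02320.

\bibitem{Ba2} T. Bachmann, Rigidity in \'etale motivic stable homotopy theory, Algebr. Geom. Topol. 21 (2021).

\bibitem{BE} T. Bachmann, E. Elmanto, Notes on motivic infinite loop space theory, arXiv:1912.06530.

\bibitem{BH} T. Bachmann, M. J. Hopkins, Motivic Eilenberg--Mac Lane spaces at the characteristic, arXiv:2611.02320.

\bibitem{CD} D.-C. Cisinski, F. D\'eglise, Triangulated categories of mixed motives, Springer Monographs in Mathematics, 2019.

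\bibitem{EHKSY} E. Elmanto, M. Hoyois, A. A. Khan, V. Sosnilo, M. Yakerson, Motivic infinite loop spaces, Camb. J. Math. 9 (2021); arXiv:1711.05248.

\bibitem{G19} G. Garkusha, Reconstructing rational stable motivic homotopy theory, Compos. Math. 155 (2019).

\bibitem{G} G. Garkusha, Computing framed motives, arXiv:2606.22193.

\bibitem{GP} G. Garkusha, I. Panin, Framed motives of algebraic varieties (after V. Voevodsky), J. Amer. Math. Soc. 34 (2021).

\bibitem{GH} D. Gepner, A. Henriques, Homotopy theory of orbispaces, arXiv:math/0701916.

\bibitem{Ho} M. Hoyois, The localization theorem for framed motivic spaces, Compos. Math. 157 (2021); arXiv:1807.04253.

\bibitem{MV} F. Morel, V. Voevodsky, $\bb A^1$-homotopy theory of schemes, Publ. Math. IH\'ES 90 (1999).

\bibitem{SS} S. Sagave, S. Schwede, Homotopy invariance of convolution products, Int. Math. Res. Not. (2021).

\bibitem{Sch} S. Schwede, Global algebraic K-theory, J. Topol. 15 (2022); arXiv:1912.08872.

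\bibitem{Seg} G. Segal, Categories and cohomology theories, Topology 13 (1974).

\bibitem{Voe1} V. Voevodsky, Triangulated categories of motives over a field, in: Cycles, transfers, and motivic homology theories, Ann. of Math. Stud. 143, Princeton Univ. Press, 2000.

\bibitem{Voe2} V. Voevodsky, Notes on framed correspondences, unpublished, 2001.

\end{thebibliography}

\end{document}
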